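\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\name}[1]{\underset{\sim}{#1}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rng}{{\rm Rng}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
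\newcommand{\cW}{{\mathcal W}}
\newcommand{\ghm}{\mathfrak{hm}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title{Shaking Silver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the homogeneity number $\ghm$ may be smaller than the reaping
number $\gr$. Our model is obtained by a CS iteration of a perturbed Silver
forcing notion, and it contains no P--points.
\end{abstract}

\maketitle

\section{Introduction}
In this note we compare the reaping number with the homogeneity numbers of
continuous colorings. These numbers first appeared in Geschke, Kojman,
Kubi\'s and Schipperus \cite{GKKS02}, in connection with convex
decompositions of closed planar sets.

\begin{definition}
\label{hom}
Let $Z$ be a Polish space and let $c:[Z]^2\longrightarrow 2$ be continuous.
\begin{enumerate}
\item A set $H\subseteq Z$ is {\em $c$--homogeneous\/} if $c$ is constant on
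$[H]^2$. The least number of $c$--homogeneous sets covering $Z$ is $\ghm(c)$.
\item For distinct $x,y\in\can$ let $\Delta(x,y)=\min\{k:x(k)\neq y(k)\}$,
and let $c_{\min}(x,y)$ be the parity of $\Delta(x,y)$. We put
$\ghm=\ghm(c_{\min})$.
\item A forcing notion has the {\em homogeneous covering property\/} if, for
each continuous $c:[\can]^2\longrightarrow 2$ in $\bV$, it forces that every
point of $\can$ lies in a closed $c$--homogeneous set coded in $\bV$.
\end{enumerate}
\end{definition}

The cardinal $\ghm$ is very large. We have $2^{\aleph_0}\leq\ghm^+$ by
\cite{GKKS02}, and $\ghm$ is an upper bound for Cicho\'n's diagram, see
Geschke, Goldstern and Kojman \cite{GGK04} and Geschke \cite{Ge06}. Still,
$\ghm=\aleph_1$ in the Sacks model \cite{GKKS02}. So one asks if $\ghm$ also
bounds the reaping number $\gr$, the ultrafilter number $\mathfrak u$ and the
independence number $\mathfrak i$. (Recall that $\gr$ is the least size of a
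family of infinite subsets of $\omega$ such that no single set splits all of
them, and that $\gr\leq\min(\mathfrak u,\mathfrak i)$, see Blass
\cite{Bl10}.) Guzm\'an \cite{Gu23} answered a question of Weinert by proving
that $\ghm<\mathfrak u$ holds in Shelah's model \cite{Sh92} of
$\mathfrak i<\mathfrak u$. In that model $\gr=\mathfrak i=\aleph_1$, and to
our knowledge the consistency of $\ghm<\gr$, and even of
$\ghm<\mathfrak i$, has remained open. We prove the consistency of
\[\ghm=\aleph_1<\gr=\mathfrak u=\mathfrak i=\aleph_2,\]
see \ref{model}. In our model $\ghm(c)\leq\aleph_1$ for all continuous pair
colorings $c$ of Polish spaces, and there are no P--points. For colorings of
triples the corresponding statement is false, see \ref{triples}.

We have to add a splitting real by a forcing with the homogeneous covering
property, and the usual candidates do not work. The forcing with splitting
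trees does not even have the Sacks property, by Schilhan \cite{Sc21}. The
Silver forcing comes much closer: Ros{\l}anowski and Stepr\={a}ns \cite{RS08}
proved that its countable support (CS) iterations cover each member of
$\baire$ by a binary tree from $\bV$. But let us color $\{x,y\}$ by the sum
modulo $2$ of the common initial segment of $x$ and $y$. Both colors occur at
the second free point of any Silver condition, so the Silver real avoids all
closed homogeneous sets coded in $\bV$. The same partial sums modulo $2$ form
the splitting real added by this forcing, so the obstacle comes from the very
feature that we need.

Our remedy is to replace the two--element group by larger and larger finite
subgroups of the circle, and to allow perturbations of Silver conditions that
are small in the $\ell_1$ sense. They hardly move the partial sums, so a
splitting real is still added. On the other hand, they let every node reveal
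the value of the next free coordinate ahead of time, at a place where the
color is right. To find these places we use the chase from the proof of
\cite[Theorem 1.2]{RS08}: the nodes of one level are visited in turn, and a
tail common to all of them is extended until the values of a given function
above the current node have been separated. Here is the version that we will
need.

Let $\bbT=\bbR/\mathbb Z$ and let $|a|$ be the distance of $a\in\bbT$ from
$0$. For a finite or infinite sequence $z$ of elements of $\bbT$ put
$\|z\|=\sum_k|z(k)|\leq\infty$. If $C=\prod_{k<\omega}C_k$, then we write
$C\rest I=\prod_{k\in I}C_k$, and $C^{[u]}=\{z\in C:u\subseteq z\}$ for
$u\in C\rest N$. Given a continuous $c:[\can]^2\longrightarrow 2$ and $i<2$,
we say that $A,A'\subseteq\can$ are {\em $i$--separated\/} if there are
disjoint clopen sets $U\supseteq A$ and $U'\supseteq A'$ such that
$c(y,y')=i$ for all $y\in U$, $y'\in U'$.

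\begin{theorem}
\label{chase}
Let $C=\prod_{k<\omega}C_k$, where $C_k\subseteq\bbT$ are finite and
non-empty. Let $\Psi:C\longrightarrow\can$ and $c:[\can]^2\longrightarrow 2$
be continuous and let $i<2$. Assume that
\begin{enumerate}
\item[$(\circledast)$] for each $\eta>0$, every non-empty open subset of $C$
contains points $z,z'$ such that $\|z-z'\|<\eta$, $\Psi(z)\neq\Psi(z')$ and
$c(\Psi(z),\Psi(z'))=i$.
\end{enumerate}
Then for any $\ell<\omega$, $\vare>0$ and a finite set $J\neq\emptyset$ there
are $N\geq\ell$ and $w,w_{u,j}\in C\rest[\ell,N)$ (for $u\in C\rest\ell$,
$j\in J$) such that $\|w_{u,j}-w\|<\vare$ and, for each $u$, the sets
$\Psi\big[C^{[u\conc w_{u,j}]}\big]$, $j\in J$, are pairwise $i$--separated.
\end{theorem}

\begin{proof}
Let $\eta=\vare/|J|$. At each step of a finite construction we will have
$N\geq\ell$, $w\in C\rest[\ell,N)$ and non-empty sets
$W_u\subseteq C\rest[\ell,N)$ (for $u\in C\rest\ell$) such that
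\begin{enumerate}
\item[$(\alpha)$] $\|v-w\|\leq(|W_u|-1)\eta$ for $v\in W_u$, and
\item[$(\beta)$] the sets $\Psi\big[C^{[u\conc v]}\big]$, $v\in W_u$, are
pairwise $i$--separated.
\end{enumerate}
We begin with $N=\ell$, $w=\langle\rangle$ and $W_u=\{\langle\rangle\}$.

Suppose that $|W_u|<|J|$ for some $u$. Pick $v\in W_u$ and let
$z,z'\in C^{[u\conc v]}$ be given by $(\circledast)$. Since $\Psi$ and $c$
are continuous, there is $N'>N$ such that the $\Psi$--images of
$C^{[z\rest N']}$ and $C^{[z'\rest N']}$ are $i$--separated. Let
$a=z\rest[N,N')$ and $b=z'\rest[N,N')$. Append $a$ to $w$ and to all members
of all the sets $W_{u'}$, then add $v\conc b$ to $W_u$, and replace $N$ by
$N'$. Demand $(\alpha)$ still holds because $\|a-b\|<\eta$. Demand $(\beta)$
holds for the pair $v\conc a,v\conc b$ by the choice of $N'$, and all other
pairs inherit it from the previous step.

After finitely many steps each $W_u$ has $|J|$ elements, and we enumerate it
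as $\{w_{u,j}:j\in J\}$.
\end{proof}

A second device which we take from \cite[\S 3]{RS08} is to use different
tails in the last coordinate of an iteration to tell apart the possibilities
in the earlier coordinates. Our fusion arguments follow Baumgartner and Laver
\cite{BL79}, and the choice of a color and the treatment of limit stages
follow the analysis of the Sacks model in \cite{GKKS02}. Chains of
$\ell_1$--small steps are familiar from the study of the summable equivalence
relation and its forcing, see Kanovei, Sabok and Zapletal \cite{KSZ13}. The
argument concerning P--points adapts the one given for the Silver forcing by
Chodounsk\'y and Guzm\'an \cite{CG19}.
\medskip

\noindent{\bf Notation:}\quad As in \cite{RS08}, $p\leq q$ means that {\em
$q$ is stronger than $p$}, and names carry a tilde below.
\begin{enumerate}
\item Forcing notions are preorders. If $G$ is generic for an iteration, then
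$G_\alpha$ is its restriction to the first $\alpha$ coordinates.
\item Closed sets and continuous functions are identified with their
reinterpretations in generic extensions. Homogeneity of closed sets and
$i$--separation of clopen sets are absolute.
\item A forcing has the {\em Sacks property\/} if for each $g\in\baire$ in
the extension there is $\langle A_n:n<\omega\rangle\in\bV$ with
$g(n)\in A_n$ and $|A_n|\leq 2^n$. As is well known, it suffices to check
this with any fixed function from $\baire\cap\bV$ in place of $2^n$.
\end{enumerate}

\section{Definitions and the results}

\begin{definition}
\label{cubes}
Let $Y_h$ be the subgroup of $\bbT$ of order $2^h$, and let
$X=\prod_{k<\omega}Y_k$ carry the product topology.
\begin{enumerate}
\item A {\em cube\/} is a set $C=\prod_{k<\omega}C_k\subseteq X$ such that
for some sequences $k_1<k_2<\ldots$ and $1\leq h_1<h_2<\ldots$ we have
$C_{k_j}=Y_{h_j}$, while all other $C_k$ are singletons. The $k_j$ are the
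{\em free points\/} of $C$. The cube is {\em normal\/} if $h_j=j$ for all
$j$.
\item For a cube $C$, a function $p:C\longrightarrow X$ and $N<\omega$ let
\[t_N(p)=\sup_{z\in C}\sum_{k\geq N}|p(z)(k)-z(k)|.\]
\end{enumerate}
\end{definition}

\begin{definition}
\label{forcing}
\begin{enumerate}
\item Conditions in the forcing notion $\bbQ$ are the continuous one-to-one
functions $p:C\longrightarrow X$ such that $C$ is a cube and
$\lim_{N\to\infty}t_N(p)=0$. We let $p\leq q$ if and only if
$\Rng(q)\subseteq\Rng(p)$. The trivial condition is the identity on $X$.
\item $\bbP_\delta$ is the limit of the CS iteration of $\bbQ$ of length
$\delta$.
\end{enumerate}
\end{definition}

\begin{theorem}[See {\cite{GGK04}}]
\label{cmax}
There is an explicitly defined continuous coloring
$c_{\max}:[\can]^2\longrightarrow 2$ such that
$\aleph_1\leq\ghm\leq\ghm(c_{\max})$, and $\ghm(c)\leq\ghm(c_{\max})$ for
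every continuous pair coloring $c$ of a Polish space.
\end{theorem}

The next two theorems are proved in Sections 3 and 4, respectively.

\begin{theorem}
\label{main}
For every ordinal $\delta$ the forcing notion $\bbP_\delta$ is proper and it
has both the Sacks property and the homogeneous covering property.
\end{theorem}

\begin{theorem}
\label{split}
\begin{enumerate}
\item $\bbQ$ adds a subset of $\omega$ which splits every infinite subset of
$\omega$ from $\bV$.
\item Let $\cU$ be a non-principal ultrafilter on $\omega$ and assume that
$\bbQ*\name{\bbS}$ has the Sacks property. Then $\bbQ*\name{\bbS}$ forces
that no P--point includes $\cU$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{model}
Assume CH. Then $\bbP_{\omega_2}$ preserves cardinals and forces that
\begin{enumerate}
\item $\ghm=\aleph_1$, and $\ghm(c)\leq\aleph_1$ for every continuous pair
coloring $c$ of a Polish space,
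\item $\gr=\mathfrak u=\mathfrak i=2^{\aleph_0}=\aleph_2$, and
\item there are no P--points.
\end{enumerate}
\end{corollary}

\begin{proof}
The iterands are proper and of size continuum, so we may use the standard
facts on such iterations (see Shelah \cite[Ch.~III]{Sh98}): $\bbP_{\omega_2}$
is proper and $\aleph_2$--cc, it forces $2^{\aleph_0}\leq\aleph_2$, CH holds
at all stages $\alpha<\omega_2$, and any $\aleph_1$ reals of the final model
$\bV[G]$ belong to one of these stages.

By \ref{main}, the $\aleph_1$ closed $c_{\max}$--homogeneous sets coded in
$\bV$ cover $\can$ in $\bV[G]$. Now (1) follows from \ref{cmax}. By
\ref{split}(1), any $\aleph_1$ infinite subsets of $\omega$ are split by a
set added at a later stage, and this gives (2).

If $\cW\in\bV[G]$ is a non-principal ultrafilter, then by the usual closure
argument there is $\alpha<\omega_2$ with
$\cW\cap\bV[G_\alpha]\in\bV[G_\alpha]$. In $\bV[G_\alpha]$ the remainder of
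the iteration is equivalent to a CS iteration of $\bbQ$. Applying \ref{main}
and \ref{split}(2) there, we see that $\cW$ is not a P--point.
\end{proof}

\begin{remark}
\label{triples}
Pairs cannot be replaced by triples in \ref{model}. Write a three--element
subset of $\can$ as $\{y,y',z\}$ with $\Delta(y,y')>\Delta(y,z)$, and color
it by $z(\Delta(y,y'))$. This coloring is continuous. Call $H$ {\em weakly
homogeneous\/} if on $[H]^3$ the color depends only on whether $z$ is
lexicographically below or above $y,y'$. Let $x$ be an accumulation point of
such a set $H$. Then $A_H=\{\Delta(x,y):y\in H\setminus\{x\}\}$ is infinite,
and each $z\in H\setminus\{x\}$ is constant on
$\{m\in A_H:m>\Delta(x,z)\}$. (Consider $y,y'\in H$ with
$m=\Delta(x,y)<\Delta(x,y')$.) So if $\kappa$ weakly homogeneous sets cover
$\can$, then all but $\kappa+\aleph_0$ reals are almost constant on one of
the sets $A_H$. Hence $\gr\leq\kappa+\aleph_0$, that is, $\gr\leq\kappa$.
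\end{remark}

\section{Proof of Theorem {\protect\ref{main}}}

We first set up fusion for $\bbQ$ and for its iterations. If $p\in\bbQ$ has
domain $C$ and $u\in C\rest N$, then $p^{[u]}$ is the condition
$p\rest C^{[u]}$.

\begin{lemma}
\label{basic}
Let $p\in\bbQ$.
\begin{enumerate}
\item If $e\in\bbQ$ and $\Rng(e)\subseteq\Dom(p)$, then
$p\leq p\circ e\in\bbQ$ and $t_N(p\circ e)\leq t_N(p)+t_N(e)$. Conversely, if
$p\leq q$, then $p^{-1}\circ q\in\bbQ$.
\item For each $\vare>0$ there is $\eta>0$ such that $\|z-z'\|<\eta$ implies
$\|p(z)-p(z')\|<\vare$.
\item Each non-empty relatively open subset of $\Rng(p)$ includes the range
of some $p^{[u]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness $p$ is a homeomorphism onto its range, which gives (3).
Together with the triangle inequality it also gives (1); note that
$t_N(p^{-1}\circ q)\leq t_N(p)+t_N(q)$. For (2), choose $N$ with
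$t_N(p)<\vare/3$, and then $M$ such that $z\rest M$ determines $p(z)\rest N$.
If $\|z-z'\|<\min(2^{-M},\vare/3)$, then $z\rest M=z'\rest M$, and so
$\|p(z)-p(z')\|\leq 2t_N(p)+\|z-z'\|<\vare$.
\end{proof}

Suppose that a cube $C$ has at least $n$ free points below $N$. We let
$C^{N,n}$ be the subset of $C\rest[N,\omega)$ obtained by shrinking the
factors at the successive free points $\geq N$ to their subgroups
$Y_{n+1},Y_{n+2},\ldots$. A condition is {\em normal\/} if its domain is
normal. Since $C^{0,0}$ is a normal cube, normal conditions are dense.

Put $S_n=Y_1\times\ldots\times Y_n$, so $S_0=\{\langle\rangle\}$. Let $p$ be
normal and let $k_1<k_2<\ldots$ be the free points of its domain. We set
$\ell_0(p)=0$ and $\ell_n(p)=k_n+1$ for $n>0$. Each $s\in S_n$ corresponds to
the unique $u\in\Dom(p)\rest\ell_n(p)$ with
$s=\langle u(k_1),\ldots,u(k_n)\rangle$, and we let $p*s=p^{[u]}$. The ranges
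of the conditions $p*s$, $s\in S_n$, partition $\Rng(p)$ into relatively
clopen sets, so these conditions form a maximal antichain above $p$.

\begin{definition}
Let $p,q\in\bbQ$ be normal, $n<\omega$, $\vare\geq0$ and $\ell=\ell_n(p)$.
\begin{enumerate}
\item We write $p\leq_{n,\vare}q$ if $p\leq q$,
$\Dom(p)\rest\ell=\Dom(q)\rest\ell$, and the function $e=p^{-1}\circ q$
satisfies $t_0(e)\leq\vare$ and $e(z)\rest\ell=z\rest\ell$ for all $z$.
\item $p$ is {\em $n$--fine\/} if, for each $s\in S_n$, all points of
$\Rng(p*s)$ have the same restriction to $n$.
\end{enumerate}
\end{definition}

If $p\leq_{n,\vare}q$, then $p*s\leq q*s$ for $s\in S_n$; in particular $q$
is $n$--fine whenever $p$ is. If also $q\leq_{m,\vare'}r$ with $m\geq n$,
then $p\leq_{n,\vare+\vare'}r$.

\begin{lemma}
\label{fusion}
Let $p\in\bbQ$ be normal, $n<\omega$ and $\vare>0$.
\begin{enumerate}
\item There is an $n$--fine $q$ with $p\leq_{n,0}q$.
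\item If $s\in S_n$ and $p*s\leq r$, then there is $q$ with
$p\leq_{n,\vare}q$ and $r\leq q*s$.
\item If $p_m\leq_{m,2^{-m}}p_{m+1}$ and $p_{m+1}$ is $m$--fine for all
$m\geq n$, then $\{p_m:m\geq n\}$ has an upper bound in $\bbQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=\Dom(p)$ and $\ell=\ell_n(p)$.

(1) Choose $N\geq\ell$ such that $z\rest N$ determines $p(z)\rest n$, pick
$w\in C\rest[\ell,N)$, and restrict $p$ to
$(C\rest\ell)\times\{w\}\times C^{N,n}$.

(2) Let $u\in C\rest\ell$ correspond to $s$, let $D=\Dom(r)$, and let
$e=p^{-1}\circ r:D\longrightarrow C^{[u]}$. Choose $N\geq\ell$ such that
$t_N(e)\leq\vare$ and $D$ has at least $n$ free points below $N$. Next choose
$M\geq N$ and $v\in D\rest M$ such that $e(z)\rest N$ is constant on
$D^{[v]}$, say with value $u\conc w$. Put $w'=w\conc(v\rest[N,M))$. On the
normal cube $(C\rest\ell)\times\{w'\}\times D^{M,n}$ define
\[e'(u'\conc w'\conc z)=u'\conc\big(e(v\conc z)\rest[\ell,\omega)\big).\]
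This is a continuous one-to-one function into $C$. It does not change
coordinates below $N$, and on $[N,\omega)$ the difference between its value
and its argument is $e(v\conc z)-v\conc z$. Hence $e'\in\bbQ$ and
$t_0(e')\leq t_N(e)\leq\vare$. The condition $q=p\circ e'$ is as required.

(3) Let $\ell_m=\ell_m(p_m)\geq m$ and $e_m=p_m^{-1}\circ p_{m+1}$. There is
a normal cube $D$ with $D\rest\ell_m=\Dom(p_m)\rest\ell_m$ for all $m\geq n$.
For $z\in D$ let $K_m(z)=\Rng\big(p_m^{[z\rest\ell_m]}\big)$. Then
\[K_{m+1}(z)\subseteq\Rng\big(p_{m+1}^{[z\rest\ell_m]}\big)\subseteq
K_m(z),\]
and all points of the middle set agree below $m$. Therefore
$\bigcap_mK_m(z)$ consists of one point $q(z)$, and $q(z)\rest m$ depends
only on $z\rest\ell_m$. If $z\rest\ell_m\neq z'\rest\ell_m$, then
$K_m(z)\cap K_m(z')=\emptyset$. Thus $q$ is continuous and one-to-one, and
$\Rng(q)\subseteq\Rng(p_m)$ for all $m$. By \ref{basic}(1),
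\[t_N(p_m)\leq b_N:=t_N(p_n)+\sum_{j\geq n}t_N(e_j).\]
Since $t_N(e_j)\leq2^{-j}$ and $\lim_Nt_N(e_j)=0$ for each $j$, we have
$\lim_Nb_N=0$. Given $z\in D$ and $m\geq n$, pick $z'\in\Dom(p_{m+1})$
extending $z\rest\ell_m$. Then $z'\rest m=z\rest m$ and
$p_{m+1}(z')\rest m=q(z)\rest m$, so
$\sum_{N\leq k<m}|q(z)(k)-z(k)|\leq b_N$. Consequently $t_N(q)\leq b_N$ and
$q\in\bbQ$.
\end{proof}

\begin{lemma}
\label{reading}
$\bbQ$ is proper. If $p\forces_\bbQ\name{\tau}\in\can$, then there are
$q\geq p$ and a continuous $f:\Rng(q)\longrightarrow\can$ such that
$r\forces\name{\tau}\in U$ whenever $r\geq q$ and $U\supseteq f[\Rng(r)]$ is
clopen.
\end{lemma}

\begin{proof}
Given open dense sets $\cD_n$, start with a normal $p_0\geq p$. Using
\ref{fusion}(1) once and \ref{fusion}(2) $|S_n|$ times, choose an $n$--fine
$p_{n+1}$ such that $p_n\leq_{n,2^{-n}}p_{n+1}$ and $p_{n+1}*s\in\cD_n$ for
all $s\in S_n$. Let $q$ be an upper bound of the $p_n$. If the $\cD_n$ list
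the open dense sets of a countable elementary submodel containing $p$, then
each $p_n$ may be chosen in that model, and $q$ is generic for it. So $\bbQ$
is proper.

Now let $\cD_n$ consist of the conditions deciding $\name{\tau}\rest n$. For
$x\in\Rng(q)$ let $f_n(x)$ be the value decided by that $p_{n+1}*s$,
$s\in S_n$, whose range contains $x$. The function $f_n$ is locally constant,
and if it is constant on the range of some $r\geq q$, then $r$ forces that
$\name{\tau}\rest n$ is this constant. It follows from \ref{basic}(3) that
$f_n(x)\subseteq f_{n+1}(x)$ and that $f(x)=\bigcup_nf_n(x)$ works.
\end{proof}

A condition $p\in\bbP_\delta$ is {\em normal\/} if each $p\rest\alpha$ forces
that $p(\alpha)$ is normal. Such conditions are dense. Let $p,q$ be normal
and let $F\subseteq\delta$ be finite. We write $p\leq_{F,n,\vare}q$ if
$p\leq q$ and $q\rest\alpha\forces p(\alpha)\leq_{n,\vare}q(\alpha)$ for
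$\alpha\in F$. We call $p$ {\em $(F,n)$--fine\/} if $p\rest\alpha$ forces
that $p(\alpha)$ is $n$--fine for $\alpha\in F$. For $\sigma\in{}^FS_n$, let
$p*\sigma$ result from $p$ by replacing $p(\alpha)$ with a name for
$p(\alpha)*\sigma(\alpha)$ for each $\alpha\in F$. The conditions $p*\sigma$
are the {\em $(F,n)$--cells\/} of $p$. They form a maximal antichain above
$p$, and $p\leq_{F,n,\vare}q$ implies $p*\sigma\leq q*\sigma$.

\begin{lemma}
\label{itfusion}
Let $p\in\bbP_\delta$ be normal, $F\subseteq\delta$ be finite, $n<\omega$ and
$\vare>0$.
\begin{enumerate}
\item If $\cD$ is open and dense above $p$, then there is an $(F,n)$--fine
$q$ such that $p\leq_{F,n,\vare}q$ and all $(F,n)$--cells of $q$ are in
$\cD$.
\item Suppose that $F_0\subseteq F_1\subseteq\ldots$ are finite subsets of
$\delta$, $p_m\leq_{F_m,m,2^{-m}}p_{m+1}$, each $p_{m+1}$ is $(F_m,m)$--fine,
and $\bigcup_m\supp(p_m)\subseteq\bigcup_mF_m$. Then the $p_m$ have an upper
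bound.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \ref{fusion}(1), applied at the coordinates in $F$, we may assume that
$p$ is $(F,n)$--fine. Let $\vare'=\vare/|{}^FS_n|$, fix $\sigma\in{}^FS_n$
and pick $r\in\cD$ above $p*\sigma$. For
$\alpha\in F\cup\supp(p)\cup\supp(r)$ let $p'(\alpha)$ name the following
condition.
\begin{itemize}
\item If $r\rest\alpha\notin G_\alpha$, then it is $p(\alpha)$.
\item If $r\rest\alpha\in G_\alpha$ and $\alpha\notin F$, then it is a normal
extension of $r(\alpha)$.
\item If $r\rest\alpha\in G_\alpha$ and $\alpha\in F$, then it is given by
\ref{fusion}(2) for $p(\alpha)$, $\sigma(\alpha)$, $r(\alpha)$ and $\vare'$.
\end{itemize}
The other coordinates of $p'$ are trivial. Then $p\leq_{F,n,\vare'}p'$, and
$r\rest\alpha\leq(p'*\sigma)\rest\alpha$ by induction on $\alpha\leq\delta$.
So $p'*\sigma\in\cD$. Repeat this for each of the remaining $\sigma$.

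(2) Define the bound $q$ by recursion, with support in $\bigcup_mF_m$. If
$q\rest\alpha$ is above all $p_m\rest\alpha$ and $\alpha\in F_k$, then
$q\rest\alpha$ forces that \ref{fusion}(3) applies to
$\langle p_m(\alpha):m\geq k\rangle$. Let $q(\alpha)$ name an upper bound of
this sequence.
\end{proof}

By \ref{reading} and the preservation of properness, $\bbP_\delta$ is proper.
Given a name $\name{g}$ for a member of $\baire$, we may use
\ref{itfusion}(1) and bookkeeping to build, above any condition, a sequence
as in \ref{itfusion}(2) such that $|F_m|\leq m$ and each $(F_m,m)$--cell of
$p_{m+1}$ decides $\name{g}(m)$. An upper bound leaves at most $|S_m|^m$
possible values for $\name{g}(m)$. Hence $\bbP_\delta$ has the Sacks
property.
\medskip

We turn to the homogeneous covering property. Fix a continuous
$c:[\can]^2\longrightarrow 2$. Reals from $\bV$ are covered by singletons,
and any other real may be considered at the first stage at which it appears.
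So assume that $\delta>0$ and
\[p\forces_{\bbP_\delta}\mbox{`` }\name{\tau}\in\can\mbox{ and }
\name{\tau}\notin\bV[\name{G}_\beta]\mbox{ for all }\beta<\delta
\mbox{ ''.}\]
For $r\geq p$ let $H(r)$ be the closed set of all $y\in\can$ such that, for
each $m$, some extension of $r$ forces $y\rest m\subseteq\name{\tau}$. Then
$r\forces\name{\tau}\in H(r)$, so it is enough to find $q\geq p$ for which
$H(q)$ is $c$--homogeneous. Note that for a clopen $U$ we have
$H(r)\subseteq U$ if and only if $r\forces\name{\tau}\in U$, and that for a
normal $r$ we have $H(r)=\bigcup\{H(r*\sigma):\sigma\in{}^FS_n\}$. Conditions
$r,r'$ will be called {\em $i$--separated\/} if $H(r),H(r')$ are
$i$--separated. This relation passes to stronger conditions.

If $F\subseteq F'$, we say that $\sigma'\in{}^{F'}S_{n+1}$ {\em refines\/}
$\sigma\in{}^FS_n$ when $\sigma'(\alpha)$ extends $\sigma(\alpha)$ for all
$\alpha\in F$.

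\begin{claim}
\label{step}
There are $p^*\geq p$ and $i<2$ with the following property. Let $q\geq p^*$
be normal, $n<\omega$ and $\vare>0$. Let $F\subseteq F'\subseteq\delta$ be
finite, with $\delta-1\in F$ if $\delta$ is a successor. Then there is $q'$
such that $q\leq_{F,n,\vare}q'$ and the cells $q'*\sigma'$, $q'*\sigma''$ are
$i$--separated whenever $\sigma',\sigma''\in{}^{F'}S_{n+1}$ are distinct and
refine the same member of ${}^FS_n$.
\end{claim}

\begin{proof}[Proof of the Claim]
\noindent{\sc Case A:}\qquad $\delta=\beta+1$.\\
To choose the color, work in $\bV[G_\beta]$, where $p\rest\beta\in G_\beta$,
and treat $\name{\tau}$ as a $\bbQ$--name. Let $g\geq p(\beta)$ and
$f:\Rng(g)\longrightarrow\can$ be given by \ref{reading}. For $r\geq g$ and
$\eta>0$, say that $i$ is {\em available at $(r,\eta)$\/} if there are
$z,z'\in\Dom(r)$ such that $\|z-z'\|<\eta$ and $f(r(z)),f(r(z'))$ are
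distinct and have color $i$.
\begin{enumerate}
\item[$(\boxtimes)_1$] Some color is available at each $(r,\eta)$.
\end{enumerate}
[Why? Let $C=\Dom(r)$ and choose $u$ such that all free factors of $C^{[u]}$
are groups $Y_h$ with $2^{-h}<\eta$. If no color is available, then on
$C^{[u]}$ the value of $f\circ r$ does not change when we add the generator
$2^{-h}$ at one free point. So it does not change under finite modifications,
and by continuity $f\circ r$ has a constant value $y$ on $C^{[u]}$. Then
$r^{[u]}$ forces $\name{\tau}=y\in\bV[G_\beta]$, a contradiction.]
\begin{enumerate}
\item[$(\boxtimes)_2$] There are $g^*\geq g$ and $i<2$ such that $i$ is
available at $(r,\eta)$ for all $r\geq g^*$ and $\eta>0$.
\end{enumerate}
[Why? If $g^*=g$ and $i=0$ do not work, take $(g^*,\eta^*)$ at which $0$ is
not available. Let $r=g^*\circ e\geq g^*$ and $\eta>0$. By \ref{basic}(1,2)
there is a positive $\eta'\leq\eta$ such that $\|z-z'\|<\eta'$ implies
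$\|e(z)-e(z')\|<\eta^*$. Then $0$ is not available at $(r,\eta')$, so $1$
is.]

Back in $\bV$, choose $p^*\geq p$, $i<2$ and a name $\name{f}$ such that
$p^*\rest\beta$ forces that $p^*(\beta),i,\name{f}$ are as $g^*,i,f$ above.
Let $q,n,\vare,F,F'$ be given, and put
\[E=F\setminus\{\beta\},\qquad E'=F'\setminus\{\beta\},\qquad
L={}^{E'}S_{n+1},\qquad J=L\times Y_{n+1}.\]

Work again in $\bV[G_\beta]$, now with $q\rest\beta\in G_\beta$. Let
$r=q(\beta)$, $C=\Dom(r)$ and $\ell=\ell_n(r)$. By $(\boxtimes)_2$, applied
to the conditions $r^{[u]}$, the function $\Psi=f\circ r$ satisfies
$(\circledast)$. Let $N,w,w_{u,j}$ be given by Theorem \ref{chase} for
$\ell,\vare,J$. Appending the same string to all these sequences, we may
assume that $N$ is a free point of $C$. Then
\[C'=(C\rest\ell)\times\{w\}\times C^{N,n}\]
is a normal cube whose $(n+1)$--st free point is $N$. For $\lambda\in L$
define $e_\lambda:C'\longrightarrow C$ by
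\[e_\lambda(u\conc w\conc z)=u\conc w_{u,(\lambda,z(N))}\conc z .\]
This function is continuous and one-to-one, it changes only coordinates in
$[\ell,N)$, and $t_0(e_\lambda)\leq\vare$. So $r_\lambda=r\circ e_\lambda$ is
a condition. If $u$ corresponds to $s\in S_n$ and $y\in Y_{n+1}$, then $f$
maps the range of $r_\lambda*(s\conc\langle y\rangle)$ into
$\Psi\big[C^{[u\conc w_{u,(\lambda,y)}]}\big]$. Intersecting the finitely
many clopen sets which witness the separations in \ref{chase}, we get a
system $\bar U=\langle U_{s,\lambda,y}:s\in S_n,\ (\lambda,y)\in J\rangle$ of
clopen sets such that
\begin{enumerate}
\item[$(\boxtimes)_3$] $r\leq_{n,\vare}r_\lambda$ and
$r_\lambda*(s\conc\langle y\rangle)\forces_\bbQ\name{\tau}\in
U_{s,\lambda,y}$, and for each $s$ the sets $U_{s,\lambda,y}$,
$(\lambda,y)\in J$, are pairwise $i$--separated.
\end{enumerate}

Return to $\bV$ and fix names $\name{r}_\lambda,\name{\bar U}$ which are
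forced by $q\rest\beta$ to satisfy $(\boxtimes)_3$. Since $\bar U$ is a
finite object, \ref{itfusion}(1) gives $d\in\bbP_\beta$ such that
$q\rest\beta\leq_{E,n,\vare}d$ and each cell $d*\rho$, $\rho\in{}^ES_n$,
forces a value $\bar U^\rho$ to $\name{\bar U}$. The conditions $d*\lambda$,
$\lambda\in L$, form a maximal antichain above $d$. Let $q'\rest\beta=d$ and
let $q'(\beta)$ be a name such that
$d*\lambda\forces q'(\beta)=\name{r}_\lambda$ for all $\lambda\in L$. Then
$q\leq_{F,n,\vare}q'$.

Consider $\sigma=\rho\cup\{(\beta,s)\}\in{}^FS_n$. Its refinements have the
form $\sigma'=\lambda\cup\{(\beta,s\conc\langle y\rangle)\}$, where $\lambda$
refines $\rho$, and
$q'*\sigma'\forces\name{\tau}\in U^\rho_{s,\lambda,y}$. Distinct refinements
have distinct pairs $(\lambda,y)$, so by $(\boxtimes)_3$ the corresponding
cells are $i$--separated.
\medskip

\noindent{\sc Case B:}\qquad $\delta$ is a limit ordinal.\\
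For $r\geq p$ and $\beta<\delta$, say that $i$ is {\em available at
$(r,\beta)$\/} if there are $i$--separated conditions $r_0,r_1\geq r$ with
$r_0\rest\beta=r_1\rest\beta$.
\begin{enumerate}
\item[$(\boxtimes)_4$] Some color is available at each $(r,\beta)$.
\end{enumerate}
[Why? Work in $\bV[G_\beta]$, where $r\rest\beta\in G_\beta$, and consider
only conditions $r'\geq r$ with $r'\rest\beta\in G_\beta$. Since
$\name{\tau}$ is forced to be outside $\bV[G_\beta]$, two of them force
incomparable initial segments of $\name{\tau}$. Above each of the two choose
an increasing sequence of such conditions deciding longer and longer initial
segments. The two sequences determine distinct reals. By the continuity of
$c$ at this pair, some terms $r_0,r_1$ of the two sequences are
$i$--separated for some $i$. Finally replace $r_0\rest\beta$ and
$r_1\rest\beta$ by a common extension from $G_\beta$.]

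If $0$ is available at every $(r,\beta)$, let $p^*=p$ and $i=0$. Otherwise
take $(p^*,\beta^*)$ at which $0$ is not available and let $i=1$. In either
case $i$ is available at $(r,\beta)$ for all $r\geq p^*$ and $\beta<\delta$
(in the second case apply $(\boxtimes)_4$ to $(r,\max(\beta,\beta^*))$).

Let $q,n,\vare,F,F'$ be given. Pick $\beta<\delta$ with $F'\subseteq\beta$
and let $L={}^{F'}S_{n+1}$. Let $\cD$ consist of all $d\in\bbP_\beta$ for
which there are pairwise $i$--separated conditions $r_\lambda\geq q$,
$\lambda\in L$, with $r_\lambda\rest\beta=d$. This set is open, and it is
dense above $q\rest\beta$. Indeed, given finitely many pairwise
$i$--separated conditions above $q$ with a common restriction to $\beta$, we
may split one of them into two, as $i$ is available, and then copy the new
restriction to $\beta$ into the others.

By \ref{itfusion}(1) there is $d$ with $q\rest\beta\leq_{F,n,\vare}d$ and
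$d*\sigma\in\cD$ for all $\sigma\in{}^FS_n$. Let
$\langle r_{\sigma,\lambda}:\lambda\in L\rangle$ witness that
$d*\sigma\in\cD$. Put $q'\rest\beta=d$. For $\alpha\geq\beta$ in the support
of $q$ or of some $r_{\sigma,\lambda}$, let $q'(\alpha)$ name a normal
extension of $r_{\sigma,\lambda}(\alpha)$, where $\lambda$ is the member of
$L$ with $d*\lambda\in G_\beta$ and $\sigma$ is refined by $\lambda$. The
other coordinates are trivial. Then $r_{\sigma,\lambda}\leq q'*\lambda$
whenever $\lambda$ refines $\sigma$, and $q\leq_{F,n,\vare}q'$. So $q'$ is as
required.
\end{proof}

Fix $p^*$ and $i$ as in the Claim. We construct $p_n,F_n$ satisfying the
assumptions of \ref{itfusion}(2), with $p_0\geq p^*$, so that
\begin{enumerate}
\item[$(\boxtimes)_5$] the $(F_n,n)$--cells of $p_n$ are pairwise
$i$--separated, and
\item[$(\boxtimes)_6$] each $(F_n,n)$--cell of $p_{n+1}$ decides
$\name{\tau}\rest n$.
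\end{enumerate}
Let $p_0\geq p^*$ be normal. Let $F_0=\{\delta-1\}$ if $\delta$ is a
successor and $F_0=\emptyset$ otherwise. There is only one $(F_0,0)$--cell,
so $(\boxtimes)_5$ holds. Given $p_n$ and $F_n$, choose a finite
$F_{n+1}\supseteq F_n$ by a bookkeeping that will exhaust all the supports.
By \ref{itfusion}(1) there is an $(F_n,n)$--fine $p'_n$ whose
$(F_n,n)$--cells decide $\name{\tau}\rest n$ and such that
$p_n\leq_{F_n,n,2^{-n-1}}p'_n$. Let $p_{n+1}$ be given by the Claim for
$p'_n,n,2^{-n-1},F_n,F_{n+1}$. Two distinct $(F_{n+1},n+1)$--cells of
$p_{n+1}$ are $i$--separated by the Claim if their indices refine the same
$\sigma$, and by $(\boxtimes)_5$ for $n$ if they do not. So the construction
goes on.

Let $q$ be an upper bound of the $p_n$, and let $y,y'\in H(q)$ be distinct.
Take $n$ with $y\rest n\neq y'\rest n$. There are
$\sigma,\sigma'\in{}^{F_n}S_n$ such that $y\in H(p_{n+1}*\sigma)$ and
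$y'\in H(p_{n+1}*\sigma')$. By $(\boxtimes)_6$ we have $\sigma\neq\sigma'$,
and so $c(y,y')=i$ by $(\boxtimes)_5$. Thus $H(q)$ is $c$--homogeneous, and
Theorem \ref{main} is proved.

\section{Proof of Theorem {\protect\ref{split}}}

By compactness and \ref{basic}(3), the ranges of the conditions in a
$\bbQ$--generic filter have exactly one common point. Let $\name{x}$ be a
name for it. For $x\in X$ put $\Sigma_m(x)=\sum_{k\leq m}x(k)\in\bbT$. If
$p\in\bbQ$, then the series
\[\Gamma_p(z)=\sum_{k<\omega}\big(p(z)(k)-z(k)\big)\]
converges in $\bbT$ uniformly on $\Dom(p)$. So $\Gamma_p$ is continuous and
\begin{enumerate}
\item[$(\boxtimes)_7$] $|\Sigma_m(p(z))-\Sigma_m(z)-\Gamma_p(z)|\leq t_m(p)$
for all $z\in\Dom(p)$ and $m<\omega$.
\end{enumerate}
\medskip

\noindent (1)\quad We show that $\{m:\Sigma_m(\name{x})\in[0,\frac12)\}$ is
forced to split each infinite $A\subseteq\omega$ from $\bV$. Let $p\in\bbQ$,
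$C=\Dom(p)$, $M<\omega$ and $\theta\in\{\frac14,\frac34\}$. Fix $z\in C$.
Choose a free point $k>M$ so large that $|C_k|\geq16$, $t_k(p)<\frac1{16}$,
and $|\Gamma_p(z')-\Gamma_p(z)|<\frac1{16}$ for all $z'\in C^{[z\rest k]}$.
Pick $m\in A\setminus k$. Changing $z$ at $k$ only, we obtain $z'\in C$ with
$|\Sigma_m(z')+\Gamma_p(z)-\theta|<\frac1{16}$. By $(\boxtimes)_7$,
$|\Sigma_m(p(z'))-\theta|<\frac14$. Hence, for large $N$, the condition
$p^{[z'\rest N]}$ forces $|\Sigma_m(\name{x})-\theta|<\frac14$. The assertion
follows by density.
\medskip

\noindent (2)\quad Suppose that $(p,\name{s})$ forces that $\name{\cW}$ is a
P--point including $\cU$. Every sequence in $\bbT$ converges along some
member of a given P--point. So there are names $\name{Z},\name{\theta}$ such
that $(p,\name{s})$ forces $\name{Z}\in\name{\cW}$ and
$\lim_{m\in\name{Z}}\Sigma_m(\name{x})=\name{\theta}$.

By the Sacks property, after strengthening $(p,\name{s})$ we have a compact
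set $\Theta\subseteq\bbT$ in $\bV$ which is forced to contain
$\name{\theta}$ and which, for each $n$, is covered by $2^n$ arcs of length
$8^{-n}$. Then $\Theta-\Theta$ is compact and null, so it is nowhere dense.
The Sacks property also lets us bound the rate of convergence. Thus we may
assume that for some $g\in\baire\cap\bV$
\begin{enumerate}
\item[$(\boxtimes)_8$] $(p,\name{s})\forces$
`` $\dist(\Sigma_m(\name{x}),\Theta)<2^{-b}$ whenever $b<\omega$ and
$m\in\name{Z}\setminus g(b)$ ''.
\end{enumerate}
Let $C=\Dom(p)$ and let $z^*\in C$ have value $0$ at all free points. By
induction on $j\geq1$ we choose free points $m_1<k_1<m_2<k_2<\ldots$ of $C$,
elements $a_j\in\bigcup_hY_h$ and reals $\eta_j>0$. We stipulate $a_0=0$ and
$k_0=-1$. At stage $j$ let
\[E_j=\big\{\Gamma_p(z):z\in C\ \&\ (\forall k>k_{j-1})(z(k)=z^*(k))\big\},\]
\[R_j=(\Theta-\Theta)+(E_j-E_j)+Y_j.\]
Since $E_j$ is finite, $R_j$ is closed and nowhere dense. Pick
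$a_j\in\bigcup_hY_h\setminus R_j$, and then $b<\omega$ such that
$\eta_j=2^{-b}$ satisfies $6\eta_j\leq\dist(a_j,R_j)$. Let $m_j>k_{j-1}$ be a
free point so large that
\begin{itemize}
\item $m_j\geq g(b)$, $a_j-a_{j-1}\in C_{m_j}$ and $t_{m_j}(p)<\eta_j$, and
\item $|\Gamma_p(z)-\Gamma_p(z')|<\eta_j$ whenever $z,z'\in C$ agree below
$m_j$.
\end{itemize}
Let $k_j$ be the next free point of $C$, and note that
$Y_j\subseteq C_{k_j}$.

For $\iota<2$ let $C^\iota\subseteq C$ be the cube with factors $Y_j$ at
$k_j$, $\{\iota(a_j-a_{j-1})\}$ at $m_j$, and $\{z^*(k)\}$ at every other
$k$. Suppose that $z\in C^\iota$ and $m_j\leq m<m_{j+1}$. Then
$\Sigma_m(z)\in\Sigma_m(z^*)+\iota a_j+Y_j$. Also, $z$ agrees with $z^*$
strictly between $k_{j-1}$ and $m_j$, so $\dist(\Gamma_p(z),E_j)<\eta_j$. By
$(\boxtimes)_7$ we get
\begin{enumerate}
\item[$(\boxtimes)_9$]
$\dist\big(\Sigma_m(p(z)),\ \Sigma_m(z^*)+\iota a_j+Y_j+E_j\big)<2\eta_j$.
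\end{enumerate}
Define, in $\bV$,
\[B^\iota=\bigcup_{j\geq1}\big\{m\in[m_j,m_{j+1}):(\exists z\in C^\iota)
\big(\dist(\Sigma_m(p(z)),\Theta)<\eta_j\big)\big\}.\]
The sets $B^0$ and $B^1$ are disjoint. Indeed, if $m\in[m_j,m_{j+1})$
belonged to both, then by $(\boxtimes)_9$ each of the points $\Sigma_m(z^*)$
and $\Sigma_m(z^*)+a_j$ would be at distance less than $3\eta_j$ from
$\Theta-Y_j-E_j$. Subtracting, we would get $\dist(a_j,R_j)<6\eta_j$,
contrary to the choice of $\eta_j$.

Take $\iota<2$ with $B^\iota\notin\cU$. Since $\Sigma_m$ depends on finitely
many coordinates, $p\rest C^\iota$ forces that $\Sigma_m(\name{x})$ equals
$\Sigma_m(p(z))$ for some $z\in C^\iota\cap\bV$. Therefore, by
$(\boxtimes)_8$,
\[(p\rest C^\iota,\name{s})\forces\mbox{`` }\name{Z}\setminus m_1\subseteq
B^\iota\mbox{ ''.}\]
But this condition also forces that $\name{Z}\setminus m_1$ and
$\omega\setminus B^\iota$ both belong to $\name{\cW}$. This contradiction
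finishes the proof.

\end{document}
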